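# Local estimators of intrinsic volumes: generic bias and the optimal rate in the window size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A local algorithm estimates an intrinsic volume $V_q$ from a binary image by a weighted sum of $n\times\dots\times n$ configuration counts. For all $1\le q\le d-1$ and arbitrary weights we prove three results. Every local algorithm is asymptotically biased on almost every linear image of every convex polytope; this removes the parity restriction in a theorem of Svane. Every $r$-regular set has arbitrarily small perturbations that change $V_q$ but none of the mean configuration counts. On smooth convex bodies of positive curvature, the least possible worst-case relative bias has exact order $n^{-(d-q+1)}$.

## 1. Introduction

### 1.1 Setting

Throughout, $d\ge2$, $1\le q\le d-1$ and $k=d-q$. We write $B$ and $\mathbb S$ for the unit ball and unit sphere, and $\kappa_j$ for the volume of the unit $j$-ball. Let $\Lambda\subset\mathbb R^d$ be a lattice with basis $b_1,\dots,b_d$ and covolume $\Delta$. The *window* of size $n$ is
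$$W=\Big\{\sum_i m_ib_i:\ m_i\in\{0,\dots,n-1\}\Big\}.$$
Positive constants $c,C$ depend only on $d$ and the basis, and may change from line to line.

Let $X$ be compact, let $a>0$ be a lattice spacing and let $\tau$ be a shift. For nonempty $Y\subseteq W$, define the configuration count
$$N_Y(X)=\#\big\{x\in a(\Lambda+\tau):\ \{s\in W:x+as\in X\}=Y\big\}.$$
A *local algorithm of size $n$* is an estimator
$$\hat V_a(X)=\sum_{\emptyset\ne Y\subseteq W}w_Y(a)N_Y(X),$$
where the weights $w_Y$ are arbitrary real functions. They are *homogeneous* if $w_Y(a)=a^qw_Y(1)$. We impose no symmetry on the weights, so this class contains the one in [16].

Let $E_a(X)$ be the mean of $\hat V_a(X)$ when $\tau$ is uniform in a fundamental cell. The algorithm is *asymptotically unbiased at $X$* if $E_a(X)\to V_q(X)$ as $a\to0$, and *asymptotically biased at $X$* otherwise.

A compact set is *$r$-regular* if each boundary point is touched by an inner and an outer ball of radius $r$. The sets that are $r$-regular for some $r>0$ are the compact $C^{1,1}$ domains. We write $C^2_+$ for the class of convex bodies with $C^2$ boundary and positive principal curvatures.

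### 1.2 Previous results

Bias was proved for planar length by Tajine and Daurat [18]. For $n=2$ it was proved for surface area in $\mathbb R^3$ by Ziegel and Kiderlen [19], and for $q\le d-2$ by Kampf [10]. The strongest general results I know are the following, due to Svane [16].

* **Polytopes.** Let $\nu$ be the measure on convex polytopes obtained from Hausdorff measure on the parameters $(u_i,t_i)\in\mathbb S\times\mathbb R$ of their facets. If $d-q$ is odd, every local algorithm is asymptotically biased at $\nu$-almost every polytope. If $d-q$ is even, this is proved only for combinatorial isotopy classes having a cubical $(d-q)$-face. The other classes are left as a conjecture.
* **Smooth sets.** No local algorithm with homogeneous weights is asymptotically unbiased on all $r$-regular sets if $q=d-1$, or if $q=d-2\ge1$ (see also [17]). The range $0<q<d-2$ is left open.
* **Size of the bias.** For $q\le d-2$, the worst-case relative bias on polytopes is at least $1$ for every $n$.

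Hörrmann and Svane [7] later transferred the cases $q=d-1,d-2$ to Boolean models. The asymptotically unbiased estimators in [8, 9] are not local. For $q=d-1$, Kiderlen and Meschenmoser [11] bound the error of Crofton-type estimators by the inradius and circumradius of a zonotope. The related problem for planar chamfer masks is treated in [6].

### 1.3 New results

Extend $V_q$ additively to finite unions of convex polytopes.

**Theorem 1.** *Fix a local algorithm. Let $P$ be any finite union of convex polytopes with $V_q(P)\ne0$, for example any full-dimensional convex polytope. Then the algorithm is asymptotically biased at $TP$ for all $T$ outside a closed null subset of $GL(d)$.*

*Consequently, for every $1\le q\le d-1$, it is asymptotically biased at $\nu$-almost every convex polytope. The same holds for every $\sigma$-finite Borel measure on full-dimensional convex polytopes whose null sets are preserved by $GL(d)$.*

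This proves the conjecture in [16]. It also covers non-simple and non-convex polytopes, and convex hulls of at least $d+1$ random points with a joint density.

**Theorem 2.** *Let $X$ be any nonempty compact $C^{1,1}$ domain, and fix $n$. There are $a_0>0$ and domains $X_t$, $|t|\le1$, obtained by adding $t\zeta$ to a local graph representation of $\partial X$ for some $\zeta\in C_c^\infty$, such that:*

1. *$N_Y(X_t)=N_Y(X)$ for all $\emptyset\ne Y\ne W$, all $a<a_0$ and all shifts $\tau$;*
2. *the mean of $N_W(X_t)$ is independent of $t$ for $a<a_0$;*
3. *$t\mapsto V_q(X_t)$ is strictly convex for every $1\le q\le d-1$.*

*Hence every local algorithm of size $n$ is asymptotically unbiased at $X_t$ for at most two values of $t$.*

This settles the open range for smooth sets and removes the homogeneity assumption. By (1) and (3), even a nonlinear function of $a$ and the counts $N_Y$, $Y\ne W$, can converge to $V_q(X_t)$ for at most two values of $t$.

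To measure the size of the bias, put
$$\beta(\hat V,K)=\limsup_{a\to0}\frac{|E_a(K)-V_q(K)|}{V_q(K)}.$$

**Theorem 3.** *For all $n\ge1$ and $1\le q\le d-1$,*
$$c\,n^{-(d-q+1)}\ \le\ \inf_{\hat V\text{ of size }n}\ \sup_{K\in C^2_+}\beta(\hat V,K)\ \le\ C\,n^{-(d-q+1)}.$$
*For any given $r>0$, the lower bound already holds on three explicit smooth $r$-regular convex bodies that do not depend on the weights. The upper bound is attained by an explicit algorithm with homogeneous weights.*

For $q=d-1$, the exponent $2$ is the one expected from [6, 11]. For $q\le d-2$, I know of no earlier determination of the rate. The values $q=0,d$ must be excluded from Theorems 1–3: point counting is unbiased for $V_d$, and [16] gives positive results for $V_0$.

We use standard facts on mixed volumes and area measures from [14].

## 2. Erosions

For a finite nonempty set $A$, write $X\ominus A=\{x:x+A\subseteq X\}$. For $A\subset\Lambda$, let $\widetilde N_A(X)$ be the number of points of $a(\Lambda+\tau)$ in $X\ominus aA$. This number is unchanged by lattice translations of $A$.

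For $A\subseteq W$ we have $\widetilde N_A=\sum_{Y\supseteq A}N_Y$. Möbius inversion and integration over $\tau$ give
$$N_Y=\sum_{Y\subseteq A\subseteq W}(-1)^{|A\setminus Y|}\widetilde N_A,\qquad \mathbb E\widetilde N_A(X)=\frac{\operatorname{vol}(X\ominus aA)}{a^d\Delta}.\tag{1}$$
So local algorithms are exactly the linear combinations of the $\widetilde N_A$, and their means have the form
$$E_a(X)=\sum_{\emptyset\ne A\subseteq W}c_A(a)\operatorname{vol}(X\ominus aA).\tag{2}$$

## 3. Polytopes

We show that the limit of $|\det M|\,E_a(M^{-1}P)$ is piecewise polynomial in the matrix $M$, whereas $|\det M|\,V_q(M^{-1}P)$ is analytic and not polynomial. In this section $\|\cdot\|$ is the Frobenius norm.

**Lemma 4.** *Let $P$ be a finite union of convex polytopes. There are $\delta>0$ and a finite union $\mathcal Z$ of linear hyperplanes in $\mathbb R^{d\times d}$ with the following property. For each component $\Omega$ of the complement of $\mathcal Z$ and each nonempty $A\subseteq W$, the function $M\mapsto\operatorname{vol}(P\ominus MA)$ is a polynomial of degree at most $d$ on $\{M\in\Omega:\|M\|<\delta\}$.*

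*Proof.* By inclusion–exclusion, the function is a fixed linear combination of volumes of sets $\bigcap_{s\in A}(Q_s-Ms)$, where the $Q_s$ are convex polytopes. Each such set has the form
$$\{x:\langle x,u_i\rangle\le t_i(M)\text{ for all }i\},$$
with fixed vectors $u_i$ and affine functions $t_i$.

Each linearly independent $d$-tuple $J$ of the $u_i$ determines a candidate vertex $v_J(M)$, which is affine in $M$. The functions $t_i(M)-\langle v_J(M),u_i\rangle$ that are not constant define an arrangement of affine hyperplanes. On an open chamber of this arrangement, the same candidates are vertices and they satisfy the same constraints with equality. Hence the face lattice is constant on the chamber.

There, the volume is either zero or the sum of the volumes of the simplices in the barycentric subdivision, formed using the vertex averages of the faces. Each simplex contributes a determinant of constant sign with entries affine in $M$.

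Combine the finitely many arrangements, and choose $\delta$ so that only hyperplanes through $0$ meet $\{\|M\|<\delta\}$. ∎

**Lemma 5.** *Let $P$ be as in Theorem 1. The function $F(M)=|\det M|\,V_q(M^{-1}P)$ is real analytic on $GL(d)$. It does not agree with a polynomial on either component of $GL(d)$.*

*Proof.* For convex $Q$, the Gaussian form of Kubota's formula (Tsirelson's formula) is
$$V_q(Q)=c_{d,q}\int_{\mathbb R^{q\times d}}\operatorname{vol}_q(GQ)\,e^{-\|G\|^2/2}\,dG.$$
A change of variables gives
$$V_q(M^{-1}Q)=c_{d,q}|\det M|^q\int\operatorname{vol}_q(GQ)\,e^{-\operatorname{tr}(GMM^\top G^\top)/2}\,dG.$$
The integral is holomorphic in complex $M$ wherever $\operatorname{Re}(MM^\top)$ is positive definite. By additivity, $F$ is analytic.

We have $F(MR)=F(M)$ for $R\in O(d)$, so it suffices to consider the component $\det M>0$. Suppose that $F$ equals a polynomial $p$ there. Then $p$ is homogeneous of degree $k$.

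The polynomial $p(\operatorname{diag}(m_1,\dots,m_d))$ is unchanged when two of the $m_i$ change sign. So in each of its monomials, the $d$ exponents have the same parity. Since $k<d$, they are all even. Therefore, for $\lambda_i>0$,
$$V_q\big(\operatorname{diag}(\lambda_1,\dots,\lambda_d)P\big)=\lambda_1\cdots\lambda_d\;p\big(\operatorname{diag}(\lambda_1^{-1},\dots,\lambda_d^{-1})\big)$$
is a Laurent polynomial in which every exponent is odd.

The left side is bounded on $(0,1]^d$, by additivity and the monotonicity of $V_q$ on convex sets. Hence no negative exponent occurs, and each monomial has degree at least $d$. But the left side is homogeneous of degree $q<d$. It therefore vanishes identically, contradicting $V_q(P)\ne0$. ∎

**Proof of Theorem 1.** We prove that convergence to $V_q$ already fails along $a=1/j$. Fix a component $\Omega$ from Lemma 4. We have
$$M^{-1}P\ominus aA=M^{-1}(P\ominus aMA).$$
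By (2), there are polynomials $p_j$ of degree at most $d$ such that
$$|\det M|\,E_{1/j}(M^{-1}P)=p_j(M)\qquad\text{for }M\in\Omega\cap GL(d),\ j>\|M\|/\delta.$$

Let $\Pi$ be the finite-dimensional space of polynomials of degree at most $d$. The functionals $\ell\in\Pi^*$ for which $\ell(p_j)$ converges form a subspace, and the limit is linear on it. Extend this limit to an element $p_\Omega\in\Pi^{**}=\Pi$. Then $\lim p_j(M)=p_\Omega(M)$ whenever the limit exists in $\mathbb R$.

Thus $E_{1/j}(M^{-1}P)\to V_q(M^{-1}P)$ forces
$$M\in\mathcal Z\cup\bigcup_\Omega\{F=p_\Omega\}.$$
By Lemma 5, this is a closed null subset of $GL(d)$. Inversion preserves such sets, which proves the first assertion.

Now let $\mu$ be a measure as in the theorem. Let $\mathcal G$ be the Borel set of polytopes $P$ with $E_{1/j}(P)\to V_q(P)$. For every $P$, the set $\{T:TP\in\mathcal G\}$ is null. By Fubini's theorem, $\mu(T^{-1}\mathcal G)=0$ for almost every $T$. Hence $\mu(\mathcal G)=0$.

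This applies to $\nu$, because $T$ acts on the parameters of each facet by the diffeomorphism $(u,t)\mapsto(T^{-\top}u,t)/|T^{-\top}u|$. ∎

The group $GL(d)$ cannot in general be replaced by the group of similarities.

**Proposition 6.** *Let $k$ be even and let $P$ be a $d$-simplex. Some local algorithm with homogeneous weights is asymptotically unbiased at $\lambda RP$ for all $\lambda>0$ and all rotations $R$ near the identity.*

*Proof.* Write $P=\{x:\langle x,u_i\rangle\le t_i,\ 0\le i\le d\}$ with $\sum u_i=0$ and $\sum t_i=1$. Let $s_i$ be a lattice point nearest to $\varrho u_i/|u_i|$, where $\varrho$ is large. Put $y_0=0$, and let $y_1,\dots,y_d$ range over the lattice vectors with coordinates in $\{0,\dots,d\}$. Set $A_y=\{s_i+y_i:0\le i\le d\}$.

For $M$ in an open cone containing the identity, $\langle Ms,u_i\rangle$ is maximised over $s\in A_y$ at $s_i+y_i$. For small $M$ in this cone,
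$$\operatorname{vol}(P\ominus MA_y)=\operatorname{vol}(P)\,(1-\ell_y(M))^d,\qquad \ell_y(M)=\sum_i\langle M(s_i+y_i),u_i\rangle.$$
For real $y$, the forms $\ell_y$ exhaust all linear forms, so the polynomials $(1-\ell_y)^d$ span $\Pi$. By polynomial interpolation in $y$, our finite grid of values already spans $\Pi$.

Choose $\gamma_y$ so that, for these $M$,
$$\sum_y\gamma_y\operatorname{vol}(P\ominus MA_y)=V_q(P)\,(\|M\|^2/d)^{k/2}.$$
For small $a$, the algorithm $a^q\Delta\sum_y\gamma_y\widetilde N_{A_y}$ has mean $\lambda^qV_q(P)$ at $\lambda RP$. ∎

## 4. A second variation formula

For a $(d-1)\times(d-1)$ matrix $R$, define $\sigma_j(R)$ and $\mathcal T_j(R)$ by
$$\det(I+sR)=\sum_j s^j\sigma_j(R),\qquad \operatorname{adj}(I+sR)=\sum_j s^j\mathcal T_j(R).$$
If $R$ is symmetric and $R\ge\lambda I$ with $\lambda>0$, then diagonalisation gives
$$\mathcal T_{k-1}(R)\ge\lambda^{k-1}I.\tag{3}$$
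This uses $k-1\le d-2$, that is, $q\ge1$.

For a compact $C^{1,1}$ domain we have $V_q(X)=(k\kappa_k)^{-1}\int_{\partial X}\sigma_{k-1}$, where $\sigma_{k-1}$ is evaluated on the shape operator [4].

Write $x=(x',x_d)$. Suppose that, in an open cylinder, $X$ is the subgraph $x_d\le f(x')$. Form $X_t$ by replacing $f$ with $f_t=f+t\zeta$. Here $\zeta$ is smooth with compact support in the base, and $t$ ranges over an interval for which the graph stays in the cylinder. Put
$$\omega=\sqrt{1+|\nabla f_t|^2},\qquad H=\omega^{-1}I-\omega^{-3}\nabla f_t\nabla f_t^\top,\qquad R=-H^{1/2}(D^2f_t)H^{1/2}.$$
Note that $H\ge\omega^{-3}I$.

**Lemma 7.** *The function $t\mapsto V_q(X_t)$ is $C^2$, and*
$$\frac{d^2}{dt^2}V_q(X_t)=\frac1{\kappa_k}\int\big\langle\mathcal T_{k-1}(R)H^{1/2}\nabla\zeta,\ H^{1/2}\nabla\zeta\big\rangle\,dx'.\tag{4}$$

*Proof.* First let $f$ be smooth. The horizontal part of the outer normal is $v=-\nabla f_t/\omega$. The shape operator is represented by
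$$Dv=-HD^2f_t=H^{1/2}RH^{-1/2}.$$
The classical first variation formula [13] states that $\frac d{dt}\int\sigma_{k-1}=k\int\sigma_k\varphi$ for a compactly supported variation with normal velocity $\varphi$. Here $\varphi=\zeta/\omega$ and the area element is $\omega\,dx'$. Hence
$$\frac d{dt}V_q(X_t)=\frac1{\kappa_k}\int\sigma_k(Dv)\,\zeta\,dx'.$$
Jacobi's formula and the Piola identity, applied to $x'\mapsto x'+sv(x')$, give
$$\partial_t\sigma_k(Dv)=\operatorname{div}\big(\mathcal T_{k-1}(Dv)\,\partial_tv\big).$$
Since $\partial_tv=-H\nabla\zeta$, integration by parts yields (4).

For $f\in C^{1,1}$, mollify $f$ near $\operatorname{supp}\zeta$. The gradients converge uniformly, and the Hessians converge boundedly almost everywhere. The curvature integral over $\operatorname{supp}\zeta$ and the right side of (4) therefore converge boundedly in $t$. So (4) holds in the sense of distributions. Its right side is continuous in $t$, which completes the proof. ∎

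## 5. Proof of Theorem 2

**Choice of a boundary patch.** The Gauss map $\mathbf n:\partial X\to\mathbb S$ is Lipschitz, and it maps $\partial X\cap\partial\operatorname{conv}X$ onto $\mathbb S$. Almost every boundary point is both a point of differentiability of $\mathbf n$ and a Lebesgue point of $D\mathbf n$. By the area formula, the remaining points have a null image under $\mathbf n$. So do the points where $D\mathbf n$ is singular.

We can therefore choose $p\in\partial X\cap\partial\operatorname{conv}X$ outside these two sets, with $\mathbf n(p)$ orthogonal to no nonzero element of $W-W$. Since $X$ lies on one side of its tangent plane at $p$, all principal curvatures at $p$ are positive.

Take coordinates with $p=0$ and $\mathbf n(p)=e_d$. Distinct points of $W$ have last coordinates differing by at least some $\gamma>0$. Choose a cylinder $U=U'\times(-h,h)$, with $U'$ a ball about $0$, in which $X$ is the subgraph of a function $f$ satisfying
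$$|f|<h/4,\qquad |\nabla f|\operatorname{diam}W<\gamma/2.$$

**Strict convexity.** Take a nonzero $\zeta_1\in C_c^\infty(\mathbb R^{d-1})$ with $\int\zeta_1=0$, and let $\zeta(x')=\zeta_1(x'/\delta)$. The origin is a Lebesgue point of the bounded function $D^2f$. So, as $\delta\to0$, the right side of (4) at $t=0$, multiplied by $\delta^{3-d}$, tends to
$$\frac1{\kappa_k}\int\big\langle\mathcal T_{k-1}(-D^2f(0))\nabla\zeta_1,\nabla\zeta_1\big\rangle\,dx'.$$
This is positive by (3).

Fix $\delta$ small enough for all $q$, and then multiply $\zeta$ by a small constant. By continuity in $t$, assertion (3) of the theorem holds on $[-1,1]$. We may also assume that $|f_t|<h/2$ and $|\nabla f_t|\operatorname{diam}W<\gamma$.

**The counts.** The sets $X_t$ differ only inside the compact set $\Sigma=\operatorname{supp}\zeta\times[-h/2,h/2]$. Choose $a_0$ so that, for $a<a_0$, every translate of $aW$ meeting $\Sigma$ lies in $U$.

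For nonempty $A\subseteq W$, let $s_A$ be its highest point. If $x+aW\subset U$, the gradient bound gives
$$x+aA\subseteq X_t\iff x+as_A\in X_t.$$
If $x+aW$ misses $\Sigma$, membership of its points in $X_t$ does not depend on $t$. Thus, for every $x$,
$$\mathbf 1_{X_t\ominus aA}(x)-\mathbf 1_{X\ominus aA}(x)=(\mathbf 1_{X_t}-\mathbf 1_X)(x+as_A).$$

Sum over $x\in a(\Lambda+\tau)$. Since $s_A\in\Lambda$, we obtain
$$\widetilde N_A(X_t)-\widetilde N_A(X)=\widetilde N_{\{0\}}(X_t)-\widetilde N_{\{0\}}(X).$$
The right side does not depend on $A$. In the alternating sum in (1), it therefore cancels unless $Y=W$. Its mean is $t\int\zeta/(a^d\Delta)=0$. This proves the first two assertions.

Finally, $E_a(X_t)$ is independent of $t$ for $a<a_0$, and a strictly convex function takes each value at most twice. ∎

## 6. The lower bound in Theorem 3

Choose orthonormal coordinates in which $b_1,\dots,b_{d-1}$ span $\{x_d=0\}$. The last coordinates of lattice points then form a group $\gamma\mathbb Z$ with $\gamma>0$. Take $\varepsilon=c/n\le1$ with $2\varepsilon\operatorname{diam}W\le\gamma$.

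Fix a nonzero radial $\zeta\in C_c^\infty(\{|x'|<1/2\})$ with $|\zeta|,|\nabla\zeta|,\|D^2\zeta\|\le1/10$. For $|t|\le1$, set
$$f_t(x')=\varepsilon\big(\sqrt{1-|x'|^2}+t\zeta(x')\big),\qquad K_t=\{x:\ |x'|\le1,\ -f_0(x')\le x_d\le f_t(x')\}.$$
We have $-D^2f_t\ge\varepsilon I/2$. So $K_t$ is a smooth body in $C^2_+$, and $f_t$ is a decreasing function of $|x'|$. On $|x'|\le3/4$ we have $f_t\ge\varepsilon/2$ and $|\nabla f_t|\le2\varepsilon$.

*Claim: for small $a$, $\operatorname{vol}(K_t\ominus aA)$ is affine in $t$ for every nonempty $A\subseteq W$.*

For small $a$, the vertical fibre of $K_t\ominus aA$ over $x'$ is independent of $t$ when $|x'|\ge0.6$. When $|x'|<0.6$, it is a nonempty interval. Its lower endpoint is independent of $t$, and its upper endpoint is
$$\min_{s\in A}\big(f_t(x'+as')-as_d\big).$$
Since $2\varepsilon\operatorname{diam}W\le\gamma$, the minimum is attained in the highest layer of $A$. Within this layer, it is attained at a point maximising $|x'+as'|$. That point does not depend on $t$, so the length of the fibre is affine in $t$. This proves the claim.

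By (2), every algorithm of size $n$ satisfies, for small $a$,
$$E_a(K_1)+E_a(K_{-1})-2E_a(K_0)=0.$$
Now apply Lemma 7 with perturbation $\varepsilon\zeta$. On its support, $H\ge cI$ and $R\ge c\varepsilon I$. By (3), $\frac{d^2}{dt^2}V_q(K_t)\ge c\varepsilon^{k-1}\varepsilon^2$, and so
$$V_q(K_1)+V_q(K_{-1})-2V_q(K_0)\ge c\varepsilon^{k+1}.$$
Since $K_t\subset2B$, at least one of $K_{-1},K_0,K_1$ has $\beta(\hat V,K_t)\ge cn^{-k-1}$.

The same argument gives the same relative bound for the dilates $\lambda K_t$. These are $r$-regular for large $\lambda$. ∎

## 7. Replacing the ball by a lattice zonotope

Fix a radial $\psi\in C_c^\infty(\operatorname{int}B)$ with $\psi\ge0$ and $\int\psi(x)|x_1|\,dx=1$. For large real $L$, define the zonotope
$$Z_L=\frac{\Delta}{L^{d+1}}\sum_{z\in\Lambda}\psi(z/L)\,[-z,z].$$

Recall that
$$V_q(K)=\binom dq\kappa_k^{-1}V(K[q],B[k]),\qquad V(Q,K_1,\dots,K_{d-1})=\frac1d\int h_Q\,dS(K_1,\dots,K_{d-1}).$$
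Here $h_Q$ is the support function. The mixed area measure $S$ is nonnegative, symmetric and Minkowski linear in each argument. Write $S_q(K)=S(K[q],B[k-1])$. Its total mass is a constant multiple of $V_q(K)$.

**Proposition 8.** *For all $L\ge C$ and every convex body $K$,*
$$\Big|\binom dq\kappa_k^{-1}V(K[q],Z_L[k])-V_q(K)\Big|\le CL^{-k-1}V_q(K).$$

The proof bounds $|h_{Z_L}-1|$ by a function of size $O(L^{-2})$ that is concentrated near rational directions. The remaining factor $L^{1-k}$ comes from the next lemma. It is a relative form of Firey's bound for area measures of caps [5], and its proof is the monotonicity argument for stationary varifolds [2].

For a unit vector $u$, let $|\eta\wedge u|$ denote the distance from $\eta$ to the line $\mathbb Ru$. Let $\operatorname{cap}(v,r)=\{u\in\mathbb S:|u-v|\le r\}$.

**Lemma 9.** *Let $K$ be a full-dimensional convex polytope, $v\in\mathbb S$ and $0<r\le s\le1$. Then*
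$$S_q(K)\{u:|v\wedge u|\le r\}\le C(r/s)^{k-1}\,S_q(K)\{u:|v\wedge u|\le s\}.$$

*Proof.* For a $q$-face $F$, let $\operatorname{Nor}(F)$ be its normal cone, which has dimension $k$. Put
$$\mu=\sum_F\operatorname{vol}_q(F)\,\mathcal H^k|_{\operatorname{Nor}(F)}.$$
In polar coordinates, $\mu$ is a constant multiple of $t^{k-1}dt\otimes S_q(K)$.

The facets of $\operatorname{Nor}(F)$ are the cones $\operatorname{Nor}(G)$, where $G\supset F$ is a $(q+1)$-face, possibly $K$ itself. The inner unit conormal along $\operatorname{Nor}(G)$ is the outer unit normal $u_{G,F}$ of $G$ at $F$. Minkowski's relation in $G$ says that
$$\sum_{F\subset G}\operatorname{vol}_q(F)\,u_{G,F}=0.$$
Apply the divergence theorem on each cone and sum. The boundary terms cancel. Hence the tangential divergence of every compactly supported smooth vector field has $\mu$-integral zero.

Use the field $\varphi(|x-v|/r)(x-v)$, where $\varphi$ is a nonincreasing cutoff that is constant near $0$. With $J(r)=\int\varphi(|x-v|/r)\,d\mu$, this gives $kJ(r)-rJ'(r)\le0$. Letting $\varphi$ approach $\mathbf 1_{[0,1]}$ shows that $r^{-k}\mu(v+rB)$ is nondecreasing.

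For $r\le1/2$, polar coordinates give
$$cr\,S_q(K)(\operatorname{cap}(v,r/2))\le\mu(v+rB)\le Cr\,S_q(K)(\operatorname{cap}(v,2r)).$$
Consequently
$$S_q(K)(\operatorname{cap}(v,r))\le C(r/s)^{k-1}S_q(K)(\operatorname{cap}(v,s))\qquad\text{for }4r\le s\le1.$$
The set $\{u:|v\wedge u|\le r\}$ contains both caps $\operatorname{cap}(\pm v,r)$, and lies in the union of the caps $\operatorname{cap}(\pm v,2r)$. This proves the lemma for $8r\le s$. For $8r>s$ it is trivial. ∎

**Proof of Proposition 8.** By continuity, we may assume that $K$ is a full-dimensional polytope. Write $Z=Z_L$. Let $\Lambda^*$ be the dual lattice, and let $\lambda$ be the length of its shortest nonzero vector. For $u\in\mathbb S$, define
$$\rho(u)=\sup_{\eta\in L\Lambda^*\setminus\{0\}}|\eta|^{-1}(1+|\eta\wedge u|)^{-d}.$$
Then $0<\rho\le1/(\lambda L)$. The function $\rho$ is $d$-Lipschitz, because $u\mapsto|\eta\wedge u|$ is $|\eta|$-Lipschitz. Take $L$ so large that $\rho\le2^{-d-1}$.

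*Step 1: $|h_Z-1|\le C\rho^2$ on $\mathbb S$.*

Let $g_u(x)=\psi(x)|\langle x,u\rangle|$. Every distributional derivative of $g_u$ with at most two differentiations along $u$, and any number along $u^\perp$, is a finite measure. Hence, uniformly in $u$,
$$|\hat g_u(\eta)|\le C(1+|\eta|)^{-2}(1+|\eta\wedge u|)^{-3d}.$$
The function $g_u$ is continuous and compactly supported, and this bound is summable over lattices. So Poisson summation applies pointwise:
$$h_Z(u)=\frac\Delta{L^d}\sum_{z\in\Lambda}g_u(z/L)=\sum_{\eta\in L\Lambda^*}\hat g_u(\eta).$$
Since $\hat g_u(0)=1$,
$$|h_Z(u)-1|\le C\sum_{\eta\in L\Lambda^*\setminus\{0\}}|\eta|^{-2}(1+|\eta\wedge u|)^{-3d}.\tag{5}$$

Partition $u^\perp$ into cubes $Q$ of diameter $1$, and put $\ell=2^{-d-1}/\rho(u)\ge1$. Consider distinct points $\eta,\eta'$ of $L\Lambda^*$ in the same column $Q+\mathbb Ru$. The definition of $\rho$, applied to $\eta-\eta'$, gives $|\eta-\eta'|\ge2\ell$. So their $u$-coordinates differ by at least $\ell$.

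Thus at most two points in the column have $|\langle\eta,u\rangle|<\ell$. Each nonzero one satisfies $|\eta|^{-2}(1+|\eta\wedge u|)^{-2d}\le\rho(u)^2$. For the other points, $\sum|\eta|^{-2}\le C\ell^{-2}\le C\rho(u)^2$.

The column therefore contributes at most $C\rho(u)^2(1+\operatorname{dist}(0,Q))^{-d}$ to (5). This is summable over $Q$, because $\dim u^\perp=d-1$.

*Step 2: there is a smooth $\phi$ on $\mathbb S$ with $c\rho^2\le\phi\le C\rho^2$ and $\|\phi\|_{C^2}\le C$.*

We use Whitney's regularisation, as in [15, Ch. VI]. Let $\theta=1/(100d)$. Take a maximal disjoint family of caps $\operatorname{cap}(u_i,\theta\rho_i)$, where $\rho_i=\rho(u_i)$. It is finite because $\min\rho>0$.

By the Lipschitz bound, the caps of radius $3\theta\rho_i$ cover $\mathbb S$, and $\rho/\rho_i\in[1/2,2]$ on the cap of radius $6\theta\rho_i$. By comparing volumes, these larger caps have bounded overlap. Let $\vartheta\ge0$ be smooth, equal to $1$ on $3B$ and supported in $6B$. Then
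$$\phi(u)=\sum_i\rho_i^2\,\vartheta\Big(\frac{u-u_i}{\theta\rho_i}\Big)$$
has the required properties.

*Step 3: removing $Z$ from the mixed area measures.*

The argument is modelled on the Chern–Levine–Nirenberg inequality [3]. By Step 2, for a constant $C_0$, the functions $C_0\pm\phi$ are support functions of convex bodies $Q_\pm$. They satisfy $Q_++Q_-=2C_0B$.

Let $\mathcal K$ be any $(d-2)$-tuple of convex bodies. The symmetry of mixed volumes and Step 1 give
$$\begin{aligned}\int\phi\,dS(Z,\mathcal K)-\int\phi\,dS(B,\mathcal K)&=\tfrac12\int(h_Z-1)\,d\big(S(Q_+,\mathcal K)-S(Q_-,\mathcal K)\big)\\&\le C_0\int|h_Z-1|\,dS(B,\mathcal K)\\&\le C\int\phi\,dS(B,\mathcal K).\end{aligned}$$
So in an integral of $\phi$, one copy of $Z$ can be replaced by $B$ at the cost of a constant factor. Telescoping, and doing this at most $k-1$ times in each term, we get
$$\begin{aligned}|V(K[q],Z[k])-V(K[q],B[k])|&\le\frac1d\sum_{j=0}^{k-1}\int|h_Z-1|\,dS(K[q],Z[j],B[k-1-j])\\&\le C\int\rho^2\,dS_q(K).\end{aligned}\tag{6}$$

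*Step 4: $\int\rho^2\,dS_q(K)\le CL^{-k-1}V_q(K)$.*

By definition,
$$\rho(u)^2\le L^{-2}\sum_{\xi\in\Lambda^*\setminus\{0\}}|\xi|^{-2}(1+L|\xi\wedge u|)^{-2d}.$$
Fix $\xi$, and put $m(r)=S_q(K)\{u:|\xi\wedge u|\le r\}$. Apply Lemma 9 with $v=\xi/|\xi|$ and $s=\lambda/|\xi|$. It gives $m(\min(r,\lambda))\le Cr^{k-1}m(\lambda)$ for all $r>0$. Hence
$$\int_{|\xi\wedge u|\le\lambda}(1+L|\xi\wedge u|)^{-2d}\,dS_q(K)=\int_0^\infty\frac{2dL\;m(\min(r,\lambda))}{(1+Lr)^{2d+1}}\,dr\le CL^{1-k}m(\lambda).$$
Where $|\xi\wedge u|>\lambda$, the integrand is at most $CL^{-2d}(1+|\xi\wedge u|)^{-2d}$. Together, these bounds give
$$\int(1+L|\xi\wedge u|)^{-2d}\,dS_q(K)\le CL^{1-k}\int(1+|\xi\wedge u|)^{-2d}\,dS_q(K).$$
Finally,
$$\sum_{\xi\ne0}|\xi|^{-2}(1+|\xi\wedge u|)^{-2d}\le C$$
uniformly in $u$, by comparison with $\int_{\mathbb R^d}(1+|x_d|)^{-2}(1+|x'|)^{-2d}\,dx$. Summing over $\xi$ proves Step 4. With (6), the proposition follows. ∎

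## 8. The upper bound in Theorem 3

It remains to obtain $V(K[q],Z_L[k])$ from configuration counts. We use cubical Euler characteristics of lattice sections, a standard device in image analysis and the theory of random fields [1, 12]. We prove the two facts that we need.

For finite $Y\subset\mathbb Z^k$, put $\chi(Y)=\sum_Q(-1)^{\dim Q}$. The sum runs over the axis-parallel unit lattice cubes of all dimensions whose vertices lie in $Y$. Let $B^k$ be the unit ball of $\mathbb R^k$.

**Lemma 10.** *If $G\subset\mathbb R^k$ is nonempty, compact and convex, and $R>k$, then $\chi((G+RB^k)\cap\mathbb Z^k)=1$.*

*Proof.* First let $G=\{x_0\}$, and let $p$ be a lattice point nearest to $x_0$. It lies in the ball $x_0+RB^k$. Each $p_i$ is an integer nearest to the $i$th coordinate of $x_0$. So if a lattice cube $\prod J_i$ lies in the ball, then so does the lattice box $\prod\operatorname{conv}(J_i\cup\{p_i\})$. The union of the lattice cubes in the ball is therefore star-shaped about $p$. Its Euler characteristic is $1$.

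In general, take $x_0\in G$, and put $G_t=x_0+t(G-x_0)$ and $D_t=G_t+RB^k$. These sets increase with $t\in[0,1]$. Add the lattice points one at a time in order of entry, breaking ties arbitrarily. Just after a point $p\in\partial D_t$ is added, the current set $Y$ satisfies
$$\mathbb Z^k\cap\operatorname{int}D_t\subseteq Y\subseteq D_t.$$

The gradient of $\frac12\operatorname{dist}(\cdot,G_t)^2$ is $1$-Lipschitz and has length $R$ at $p$. Since $R/\sqrt k>\sqrt k$, there is $e\in\{\pm e_1,\dots,\pm e_k\}$ along which $\operatorname{dist}(\cdot,G_t)$ strictly increases throughout $p+[-1,1]^k$.

It follows that $p+e\notin Y$. It also follows that $y-e\in Y$ for every $y\in Y$ in this box with $\langle y-p,e\rangle=0$. So the cubes that contain $p$ and have all vertices in $Y$ split into pairs $Q$ and $Q+[0,-e]$, where $Q\subset p+e^\perp$. Each pair contributes zero. Adding $p$ therefore does not change $\chi$. ∎

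For $\mathbf z=(z_1,\dots,z_k)$ and $I\subseteq\{1,\dots,k\}$, let
$$A_I(\mathbf z)=\Big\{\sum_{i\in J}z_i:\ J\subseteq I\Big\}.$$

**Lemma 11.** *If $K\in C^2_+$ and $z_1,\dots,z_k$ are linearly independent, then*
$$\lim_{a\to0}a^{-k}\sum_I(-1)^{|I|}\operatorname{vol}(K\ominus aA_I(\mathbf z))=\frac{d!}{q!}\,V(K[q],[0,z_1],\dots,[0,z_k]).$$

*Proof.* Invertible linear maps preserve $C^2_+$ and scale both sides equally. So we may assume that $z_i=e_i$. The right side is then the $q$-volume of the projection $K'$ of $K$ onto the last $q$ coordinates.

For $y\in\operatorname{int}K'$, let $D_y\subset\mathbb R^k$ be the section of $K$ over $y$. By Fubini's theorem, the expression under the limit equals $\int_{K'}\Theta(a^{-1}D_y)\,dy$, where
$$\Theta(D)=\sum_I(-1)^{|I|}\operatorname{vol}_k(D\ominus A_I)=\int_{[0,1]^k}\chi((D-\tau)\cap\mathbb Z^k)\,d\tau.$$

By Blaschke's rolling theorem [14, §3.2], there are $0<r_0\le R_0$ such that at every $x\in\partial K$ there is a tangent ball of radius $r_0$ inside $K$, and a tangent ball of radius $R_0$ containing $K$.

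Let $x$ be a relative boundary point of a section, and let $\alpha$ be the length of the projection of $\mathbf n(x)$ onto $\mathbb R^k$. The two balls meet the section plane in balls of radii $r_0\alpha$ and $R_0\alpha$. Thus $\operatorname{diam}D_y\le2R_0\alpha$. Every boundary point of $D_y$ therefore lies in a ball contained in $D_y$ of radius
$$\varrho_y=\frac{r_0}{2R_0}\operatorname{diam}D_y>0.$$
By convexity, $D_y=G_y+\varrho_yB^k$, where $G_y$ is the compact convex set of centres of such balls.

If $\varrho_y/a>k$, Lemma 10 gives $\Theta(a^{-1}D_y)=1$. Otherwise, $\operatorname{diam}(a^{-1}D_y)\le2kR_0/r_0$. In that case $|\Theta(a^{-1}D_y)|\le2^k\operatorname{vol}_k(a^{-1}D_y)$ is bounded independently of $a$ and $y$. Dominated convergence gives the limit $\operatorname{vol}_q(K')$. ∎

**The algorithm.** Define
$$\hat V_a(X)=\frac{a^q\Delta}{k!\,\kappa_k}\Big(\frac{2\Delta}{L^{d+1}}\Big)^k\sum_{\mathbf z}\Big(\prod_{i=1}^k\psi(z_i/L)\Big)\sum_{I\subseteq\{1,\dots,k\}}(-1)^{|I|}\,\widetilde N_{A_I(\mathbf z)}(X),\tag{7}$$
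where $\mathbf z$ runs over the linearly independent $k$-tuples in $\Lambda$.

Every set $A_I(\mathbf z)$ with a nonzero coefficient lies in $kL\,B$. If $L=cn$ with $c$ small, each of these sets has a lattice translate inside $W$. By Section 2, (7) is then a local algorithm of size $n$ with homogeneous weights. Since $\psi$ is radial, the estimator is also invariant under all isometries of the lattice.

Let $K\in C^2_+$. Apply (1), Lemma 11 and the multilinearity of mixed volumes. Linearly dependent tuples have mixed volume zero, and $[-z,z]$ is a translate of $2[0,z]$. We obtain
$$\lim_{a\to0}E_a(K)=\binom dq\kappa_k^{-1}V(K[q],Z_L[k]).$$
Proposition 8 gives $\beta(\hat V,K)\le Cn^{-k-1}$ for all $K\in C^2_+$ and all large $n$. For the finitely many remaining $n$, the zero algorithm has $\beta=1$, and we enlarge $C$. This completes the proof of Theorem 3. ∎

The upper bound is proved for $C^2_+$ bodies. For $q\le d-2$ it fails on polytopes by [16], and I do not claim it for all $r$-regular sets.
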